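# Simplicial representatives of homotopy group elements: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Filakovský, Franek, Wagner and Zhechev proved that, for fixed $d\ge2$, generators of $\pi_d(X)$ can be computed as simplicial maps from triangulated spheres in singly exponential time. Here $X$ is a finite simplicial set or complex whose simple connectivity is certified. We give a short proof of this theorem from classical results. It uses no loop spaces and no polynomial-time homology, and the spheres it produces are iterated barycentric subdivisions of the boundary of a simplex.

## 1 Introduction

The homotopy group $\pi_d(X)$ classifies maps from the sphere $S^d$ to a space $X$ up to deformation. For a finite simply connected complex, this group is finitely generated [19] and computable [3], even in polynomial time when $d$ is fixed [4]. These algorithms return the orders of the cyclic summands of $\pi_d(X)$, but no maps $S^d\to X$. The passage from the abstract group to actual maps was achieved by Filakovský, Franek, Wagner and Zhechev [8].

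### 1.1 Our Results: A Direct Construction of Representatives

We give a new proof of their main theorem.

**Theorem A** ([8]). *There is an algorithm that takes $d\ge2$ and a finite $1$-reduced simplicial set $X$, and returns triangulations $\Sigma_1,\dots,\Sigma_r$ of $S^d$ with simplicial maps $\Sigma_j\to X$ whose classes generate $\pi_d(X)$. For each $d$ there is a polynomial $P_d$ such that the running time is $O(2^{P_d(\operatorname{size}(X))})$.*

We also prove the more general form in [8], which allows $0$-reduced simplicial sets and simplicial complexes with a loop contraction (Theorem A.1 below). A separate family of examples in [8] shows that exponential output size is unavoidable. We do not revisit that lower bound.

### 1.2 Related Work

**The original proof.** The only earlier proof we know is that of [8]. It builds the Whitehead tower of $X$ with the polynomial-time homology of [4, 12] and contracts the loops of its stages. It then runs Berger's inverse of the Hurewicz map [1], which needs a commutator calculus in Kan's loop group and a second model of the loop space. A further construction handles simplicial complexes.

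We keep the plan of combining the Whitehead tower with a Hurewicz inverse, which [8] traces to Romero and Sergeraert [17]. The use of the tower for computing homotopy groups is due to Real [15].

**Sources of the tools.** Deforming a map until it is constant on a skeleton is the classical route to the Hurewicz theorem [5]. A quantitative Hurewicz theorem in Riemannian geometry appears in [14]. Lemma 5.1 is an argument by universal examples, as in acyclic models [6]. Balanced evaluation of long expressions is standard in parallel computation [2].

Section 6 follows Serre's finiteness argument [19] and its effective versions [18, 7]. Its notion of tameness is a chain-level form of finite domination [21] with a time bound. The treatment of $K(\pi,1)$ by comparing resolutions is as in [16].

### 1.3 Structure of the Paper

Section 2 sketches the algorithm, and Section 3 states the conventions and the classical results we use. Section 4 deduces the theorem from two independent statements, which are proved in Sections 5 and 6.

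## 2 Outline of the Algorithm

**The three steps.**

1. Build the $(d-1)$-connected stage $F_d\to X$ of the Whitehead tower. Find cycles generating $H_d(F_d)\cong\pi_d(X)$, and a chain contraction of $F_d$ below degree $d$.
2. View $F_d\to X$ as a map into Kan's complex $\mathrm{Ex}^\infty X$, whose simplices are maps from subdivided simplices to $X$. Use the chain contraction to deform it until it is constant on the $(d-1)$-skeleton.
3. Each $d$-simplex of $F_d$ now maps to a sphere in $X$. Add up these spheres along the generating cycles.

**What makes the proof short.** Any construction of bounded size in $\mathrm{Ex}^\infty X$ costs a bounded number of subdivisions, so we need no explicit formulas for homotopies. A calculation with $L$ steps in a homotopy group can be arranged in depth $O(\log L)$, so it enlarges triangulations by a factor of only $L^{O(1)}$. All homotopies take place in the target, so loops in $F_d$ are never contracted. Finally, step 1 may use exponential time, which allows a brief direct argument in place of [4, 12].

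## 3 Definitions and Preliminaries

We use the basic theory of simplicial sets [9, 13] and the Hurewicz theorem. Chain complexes $C(Z)$ are normalized, so degenerate simplices count as zero.

### 3.1 The Input and Feasible Procedures

**The space.** A finite simplicial set $X$ is given by its nondegenerate simplices and their faces, and $\operatorname{size}(X)$ is the number of these simplices. We discard those of dimension above $d+1$, which does not change $\pi_d$. A simplicial complex is regarded as a simplicial set by ordering its vertices. We fix a vertex $*$ and also write $*$ for its degeneracies. We call $X$ *$0$-reduced* if it has one vertex, and *$1$-reduced* if it also has no nondegenerate edge.

**Loop contractions.** As in [8], a *loop contraction* $c$ is one of the following certificates of simple connectivity. Degenerate edges are read as $1$.

1. $X$ is $0$-reduced. For each nondegenerate edge $e$ we are given $2$-simplices $y_j$ and binary integers $n_j$ such that, in the free group on the nondegenerate edges,
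$$\prod_j(d_0y_j)^{n_j}=e,\qquad \prod_j\big((d_2y_j)^{-1}d_1y_j\big)^{n_j}=1 .$$
2. $X$ is a simplicial complex with a spanning tree $T$. For each edge $e\notin T$ we are given vertices $A_0,\dots,A_s,B_1,\dots,B_s$ such that every $\{A_{i-1},B_i,A_i\}$ is a simplex. The closed path $A_0B_1A_1\cdots B_sA_sA_{s-1}\cdots A_0$ must spell $e^{\pm1}$ in the free group on the edges outside $T$.

For $1$-reduced $X$ the certificate is empty. Let $\operatorname{size}(c)$ be its length, and put $N=\operatorname{size}(X)+\operatorname{size}(c)+2$. The word *bounded* and the symbol $O(\cdot)$ refer to constants depending only on $d$. Only simplices of bounded dimension occur in our computations.

**Feasibility.** A deterministic procedure with access to $(X,c)$ is *feasible* if, on an argument of length $\ell$, it runs in time
$$2^{(N+\log\ell)^{O(1)}}.$$
A feasible procedure without an argument thus runs in time $2^{N^{O(1)}}$. Feasibility is preserved by composing boundedly many procedures, and by applying a procedure to every entry of a list.

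In arguments and results, integers are written in **unary**, and a chain is a list of signed basis elements. A linear map is therefore feasible as soon as it is feasible on basis elements. A simplicial set is *feasible* if its simplices have unique encodings and its face and degeneracy operators are feasible. Degenerate simplices can then be recognized by testing whether $x=s_id_ix$.

### 3.2 Classical Tools

**Kan's functor** ([10], [9, III.4]). The barycentric subdivision functor $\mathrm{Sd}$ has a right adjoint $\mathrm{Ex}$. The $n$-simplices of $\mathrm{Ex}\,U$ are the simplicial maps $\mathrm{Sd}\,\Delta^n\to U$. The last-vertex map gives a natural embedding $U\subset\mathrm{Ex}\,U$, which is a weak equivalence, and $\mathrm{Ex}^\infty U=\bigcup_m\mathrm{Ex}^mU$ is a Kan complex. A map $A\to\mathrm{Ex}^mU$ and its adjoint $\mathrm{Sd}^mA\to U$ represent the same homotopy class under the last-vertex equivalences.

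Put $Y=\mathrm{Ex}^\infty X$. The *level* of an $n$-simplex of $Y$ is the least $m$ for which it lies in $\mathrm{Ex}^mX$. We encode the simplex by its values on the $((n+1)!)^m$ top simplices of $\mathrm{Sd}^m\Delta^n$. Vertices have level $0$, so an encoding always has length at least $2^m$.

Recursion on $m$ computes faces, degeneracies and the embedding into $\mathrm{Ex}^{m+1}X$ in time $2^{O(m)}N^{O(1)}$. It also computes levels, because the only possible preimage in $U$ of a simplex of $\mathrm{Ex}\,U$ is its value on the flag $\{0\}\subset\{0,1\}\subset\cdots$. Hence $Y$ is feasible.

**Twisted Eilenberg–Zilber theorem** ([20]; see [18, §8.3] and [7, §§3–4]). Let $G$ be a simplicial group with one vertex, and let $E=G\times_\tau B$ be a principal twisted Cartesian product. Then $C(E)$ is chain homotopy equivalent to $C(G)\otimes C(B)$ with a differential $\partial_\tau=\partial+\delta$. Here $\partial$ is the usual differential of the tensor product, and $\delta$ lowers the degree of the $C(B)$ factor by at least two.

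In each degree, $\delta$, the equivalences and the homotopies are given by fixed finite formulas in the simplicial operators, the group operations and $\tau$. They are therefore feasible whenever these data are.

**Eilenberg–MacLane spaces** ([13, §§23–24]). For an abelian group $\pi$, the $n$-simplices of $E(\pi,k)$ are the normalized $\pi$-valued $k$-cochains on $\Delta^n$. The cocycles form the simplicial subgroup $K(\pi,k)$. The coboundary map exhibits $E(\pi,k)$ as a principal twisted product $K(\pi,k)\times_\tau K(\pi,k+1)$, by linear formulas independent of $\pi$. Simplicial maps $Z\to K(\pi,k)$ correspond to $k$-cocycles on $Z$.

**Smith normal form** ([11]). The Smith normal form of an integer matrix written in binary, together with the transformation matrices, is computable in polynomial time.

## 4 Proof of Theorem A

Theorem A is the case of an empty loop contraction in the following statement.

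**Theorem A.1.** *There is an algorithm that takes $d\ge2$ and a finite $0$-reduced simplicial set or simplicial complex $X$ with a loop contraction $c$. It returns a decomposition $\pi_d(X)\cong\bigoplus_{j=1}^r\mathbb Z/q_j$, with $q_j\ge0$, and for each summand a simplicial map $\mathrm{Sd}^{m_j}\partial\Delta^{d+1}\to X$ representing a generator. For fixed $d$, the running time is $2^{N^{O(1)}}$.*

A *chain contraction of $Z$ below degree $d$* consists of linear maps $\eta\colon C_k(Z)\to C_{k+1}(Z)$, for $0\le k<d$, such that $\partial\eta+\eta\partial=1$ in degrees $0<k<d$.

**Lemma 4.1** (Whitehead tower). *There are a feasible $(d-1)$-connected simplicial set $F_d$, a feasible chain contraction of $F_d$ below degree $d$, and a feasible map $F_d\to X$ inducing an isomorphism on $\pi_d$. One can feasibly compute a cyclic decomposition of $H_d(F_d)$ and cycles $z_1,\dots,z_r$ generating its summands.*

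**Theorem 4.2** (Effective Hurewicz inverse). *Let $Z$ be a feasible $(d-1)$-connected simplicial set with a feasible chain contraction below degree $d$, and let $\psi\colon Z\to X$ be feasible. Given a $d$-cycle $z$ of $Z$, one can feasibly compute a simplicial map $\mathrm{Sd}^m\partial\Delta^{d+1}\to X$ representing $\psi_*\alpha$, where $\alpha\in\pi_d(Z)$ is the Hurewicz preimage of $[z]$.*

*Proof of Theorem A.1.* Apply Theorem 4.2 to the map $F_d\to X$ and to each cycle $z_j$ from Lemma 4.1. Since $H_d(F_d)\cong\pi_d(F_d)\cong\pi_d(X)$, this gives the required generators. If $X$ is a simplicial complex, they are already maps of simplicial complexes.

The whole computation is feasible and has no argument, so it takes time $2^{N^{O(1)}}$. All constructions below are uniform in $d$, so they form a single algorithm. ∎

Any other element of $\pi_d(X)$ is obtained in the same way from an integer combination of the $z_j$.

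## 5 Effective Hurewicz Inverse

### 5.1 Constructions of Bounded Size

**Lemma 5.1.** *Let $A\subset D$ and $U$ be simplicial sets of bounded size and dimension. Let $f\colon A\to U$ be a map whose realization extends continuously over $|D|$. Given $g\colon U\to\mathrm{Ex}^mX$, one can extend $gf$ to a map $D\to\mathrm{Ex}^{m+O(1)}X$ in time $2^{O(m)}N^{O(1)}$.*

*Proof.* Since $\mathrm{Ex}^\infty U$ is a Kan complex, $f$ extends to a simplicial map $D\to\mathrm{Ex}^\infty U$. Its image lies in some $\mathrm{Ex}^jU$. Find such an extension by exhaustive search for $j=0,1,\dots$. There are only finitely many possibilities for $(A,D,U,f)$, so both $j$ and the search time are bounded. Now compose with $\mathrm{Ex}^jg\colon\mathrm{Ex}^jU\to\mathrm{Ex}^{m+j}X$, which extends $g$ by naturality. ∎

The case $U=A$ applies whenever $|A|$ is a retract of $|D|$. In particular, it fills horns.

It also gives **feasible homotopy extension**. Let $\psi\colon Z\to Y$ be feasible, and let $Z'$ be a skeleton of $Z$, or any subcomplex if $Z=X$. Suppose we have a feasible homotopy from the constant map $*$ to $\psi|_{Z'}$. For each nondegenerate $n$-simplex outside $Z'$, recursively compute the homotopy on its faces. Then extend from $\Delta^n\times\{1\}\cup\partial\Delta^n\times\Delta^1$ to $\Delta^n\times\Delta^1$. The values on degenerate simplices are forced. The recursion has bounded depth, so we obtain a feasible map that is homotopic to $\psi$ and constant on $Z'$.

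**Words and certificates.** For $k\ge1$, let $Y\langle k\rangle\subset Y$ consist of the simplices whose faces of dimension less than $k$ are all $*$. We call its $k$-simplices *spheres*, and consider words in spheres and their formal inverses.

Let $D$ be $\Delta^{k+1}$ or $\Delta^k\times\Delta^1$. The *boundary word* $w(f)$ of a map $f\colon\partial D\to Y\langle k\rangle$ lists the images of the nondegenerate $k$-simplices of $\partial D$, with their orientation signs as exponents. For $k=1$ they are listed in cyclic order. In particular, a $(k+1)$-simplex $y$ of $Y\langle k\rangle$ has boundary word
$$w(y)=(d_0y)(d_1y)^{-1}(d_2y)\cdots .$$

A set $W$ of such simplices is a *certificate* for an equation between words if the equation follows from the relations $*=1$ and $w(y)=1$, for $y\in W$. Here we use the axioms of groups if $k=1$, and of abelian groups if $k\ge2$.

**Lemma 5.2.** *Let $f\colon\partial D\to Y\langle k\rangle$ be given with a certificate $W$ of bounded cardinality for $w(f)=1$, all of level at most $m$. Then one can extend $f$ to a map $D\to Y\langle k\rangle$ of level $m+O(1)$, in time $2^{O(m)}N^{O(1)}$.*

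*Proof.* Build a simplicial set $U$ with one vertex. Give it one $k$-simplex with constant boundary for each distinct sphere other than $*$ that occurs in $w(f)$ or as a face in $W$. For each $y\in W$, add a $(k+1)$-simplex with the corresponding faces. Then $f$ factors through the evident map $U\to\mathrm{Ex}^mX$.

A map from $\partial\Delta^{k+1}$ or $\partial(\Delta^k\times\Delta^1)$ to $U$ is null-homotopic exactly when its boundary word is trivial in $\pi_k(U)$. This is immediate for $k=1$, and follows from the Hurewicz theorem for $k\ge2$. Thus the words $w(y)$ are trivial in $\pi_k(U)$, and hence so is $w(f)$. Lemma 5.1 now applies. The extension lies in $Y\langle k\rangle$ because $\partial D$ contains the $(k-1)$-skeleton of $D$. ∎

A *triangle* for an equation $st=u$ between spheres is a $(k+1)$-simplex with faces $(t,u,s,*,\dots,*)$. It certifies that equation. We have two operations, each raising the level by $O(1)$:

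- Given two of $s,t,u$, horn filling produces the third, together with a triangle.
- By Lemma 5.2, any bounded certificate for $st=u$ can be *compressed* to one triangle. Taking $t=*$ covers equations $s=u$.

### 5.2 Long Calculations

**Balanced products.** We assign a sphere $S(w)$ to every word $w$. Put $S(\emptyset)=*$ and $S(s)=s$, and obtain $S(s^{-1})$ from a triangle for $s\,S(s^{-1})=*$. If $w$ has length $n\ge2$, write $w=w'w''$ with $|w'|=\lceil n/2\rceil$, and obtain $S(w)$ from a triangle for $S(w')S(w'')=S(w)$.

There are at most $2n$ of these *defining triangles*, and together they certify $S(w)=w$. If the letters have level at most $m$, the triangles have level $m+O(\log 2n)$. So $S$ is feasible.

A $k$-chain $a$ of $Y\langle k\rangle$ can be read as a word. A triangle for $st=u$ has boundary $s+t-u$, so a signed sum $b(a)$ of the defining triangles satisfies
$$S(a)=a+\partial b(a). \tag{1}$$

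**Derivations.** A *move* replaces a subword $u$ by a word $v$, where $|u|,|v|\le k+2$. It comes with a certificate for $u=v$ that has at most one element. Examples are free insertions and cancellations, deletion of $*$, insertion of $w(y)^{\pm1}$ and, for $k\ge2$, transposition of adjacent letters. A *derivation* of $w=1$ is a list of words leading from $w$ to the empty word, together with the moves between them.

**Lemma 5.3.** *Given $f\colon\partial D\to Y\langle k\rangle$ and a derivation of $w(f)=1$, one can feasibly extend $f$ over $D$.*

*Proof.* Let $m$ bound the levels in the data. Let $L\ge2$ bound the number of moves and the lengths of the words.

*Step 1: concatenation.* For a factorization $w=uv$ of length $n\le L$, we construct a triangle for $S(u)S(v)=S(w)$. If $u$ or $v$ is empty, compress the empty certificate. If $u=w'$, take the defining triangle. Otherwise there is a word $x$ for which one of the following holds:

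- $u=w'x$ and $w''=xv$. Then
$$S(u)S(v)=S(w')S(x)S(v)=S(w')S(w'')=S(w).$$
- $w'=ux$ and $v=xw''$. Then
$$S(u)S(v)=S(u)S(x)S(w'')=S(w')S(w'')=S(w).$$

In either case, two recursive calls and one defining triangle certify the three equalities. Compress this certificate.

In each recursive call, both factors have length at most $\lceil n/2\rceil$, and their total length is at most $\max(|u|,|v|)$. Two rounds of recursion therefore reduce the total length to at most $\lceil n/2\rceil$. The recursion has depth $O(\log L)$ and makes $L^{O(1)}$ calls. Its result has level $m+O(\log L)$.

*Step 2: one move.* Consider a move $xux'\to xvx'$. Four triangles from Step 1 certify
$$S(xux')=S(x)S(u)S(x'),\qquad S(xvx')=S(x)S(v)S(x').$$
The certificate of the move and boundedly many defining triangles certify $S(u)=u=v=S(v)$. Compress all of these to one triangle for $S(xux')=S(xvx')$.

*Step 3: all moves.* We now have a sequence of at most $L$ equations leading from $S(w(f))$ to $*$, each with a triangle. Combine neighbouring equations in pairs, compress, and repeat. After $\lceil\log_2L\rceil$ rounds, one triangle certifies $S(w(f))=*$. The word $w(f)$ has bounded length, so adding its defining triangles gives a bounded certificate for $w(f)=1$. Apply Lemma 5.2.

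In total we performed $L^{O(1)}$ operations at level $m+O(\log L)$. This takes time $(2^mLN)^{O(1)}$, which is feasible. ∎

### 5.3 Deforming the Map

*Proof of Theorem 4.2.* We deform $\psi$, within $Y$, to feasible maps into $Y\langle k\rangle$ for $k=1,\dots,d$. The first two deformations are performed on the inclusion $X\subset Y$. They are unnecessary if $X$ is $1$-reduced.

**Vertices.** If $X$ is $0$-reduced, let $\varphi\colon X\to Y\langle1\rangle$ be the inclusion. If $X$ is a complex, construct a homotopy from the constant map to the inclusion of the tree $T$. Start with the constant homotopy at $*$ and add one edge at a time, moving outwards. Each new square is prescribed on three sides, so Lemma 5.1 fills it, and the final level is $O(N)$. Homotopy extension gives a feasible map $\varphi\colon X\to Y\langle1\rangle$ that is constant on $T$ and homotopic to the inclusion.

**Edges.** The loop contraction yields a derivation of $\varphi(e)=1$, with $2^{O(N)}$ moves, for each edge $e$. This is trivial for edges of $T$. For the other edges, apply $\varphi$ to the following calculation.

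- In case 1, pass by free moves from $e$ to $\prod(d_0y_j)^{n_j}$, written out in full. Replace each $d_0y_j$ by $(d_2y_j)^{-1}d_1y_j$, and cancel.
- In case 2, pass from $e^{\pm1}$ to the given closed path by free moves and insertions of edges that $\varphi$ sends to $*$. Replace each $A_{i-1}B_iA_i$ by $A_{i-1}A_i$, and cancel.

Lemma 5.3 with $D=\Delta^1\times\Delta^1$ gives a homotopy from $*$ to $\varphi(e)$ that is constant on the endpoints. Homotopy extension then deforms $\varphi$ to a feasible map $X\to Y\langle2\rangle$. Composing with this map, we may assume that $\psi$ maps into $Y\langle2\rangle$.

**From $k$ to $k+1$.** Let $2\le k<d$, and let $\psi\colon Z\to Y\langle k\rangle$ be feasible. We construct a homotopy from $*$ to $\psi$ on the $k$-skeleton. Orient prisms in the usual way, so that the prism on $x$ has boundary $x\times1-x\times0-(\text{prism on }\partial x)$.

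On the $(k-2)$-skeleton the homotopy is constant. For a nondegenerate $(k-1)$-simplex $y$, send one positively oriented top simplex of its prism to the sphere
$$\sigma(y)=S(\psi\eta y),$$
and send all other nondegenerate simplices of the prism to $*$. Put $\beta(y)=b(\psi\eta y)$, and extend $\sigma$ and $\beta$ linearly. By (1), we have $\sigma=\psi\eta+\partial\beta$.

For a nondegenerate $k$-simplex $x$, the homotopy is now prescribed on the boundary of its prism. This gives a map $f\colon\partial(\Delta^k\times\Delta^1)\to Y\langle k\rangle$. Read as a chain, its boundary word is
$$\psi x-\sigma\partial x=\psi(x-\eta\partial x)-\partial\beta\partial x=\partial(\psi\eta x-\beta\partial x).$$

Compute $\psi\eta x-\beta\partial x=\sum_j\varepsilon_jy_j$, with $\varepsilon_j=\pm1$, and append the words $w(y_j)^{-\varepsilon_j}$ to $w(f)$. Every sphere other than $*$ now has exponent sum zero. Quadratically many transpositions, cancellations and deletions of $*$ lead to the empty word. This is a feasibly computed derivation of $w(f)=1$, so Lemma 5.3 fills the prism.

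Homotopy extension now deforms $\psi$ to a feasible map that is constant on the $k$-skeleton. Such a map has its image in $Y\langle k+1\rangle$.

**The representative.** After boundedly many steps we have a feasible map $\psi'\colon Z\to Y\langle d\rangle$, homotopic in $Y$ to the original $\psi$. Compute the sphere $s=S(\psi'z)$. Let $g\colon\partial\Delta^{d+1}\to Y\langle d\rangle$ be $s$ on the $0$th face and $*$ on the others.

By (1), the Hurewicz image of $[g]$ is $\psi'_*[z]$, which is also the Hurewicz image of $\psi'_*\alpha$. The $(d-1)$-skeleton of $Y\langle d\rangle$ is a point, so the Hurewicz theorem gives $[g]=\psi'_*\alpha$. Since $Y$ is simply connected, base points play no role, and $g$ represents $\psi_*\alpha$ in $\pi_d(Y)=\pi_d(X)$.

Let $m$ be the level of $s$. Return the adjoint $\mathrm{Sd}^m\partial\Delta^{d+1}\to X$ of $g$, which is read off from the encoding of $s$. ∎

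## 6 Homology of the Whitehead Tower

It remains to prove Lemma 4.1. All complexes in this section are free, with a distinguished basis and a feasible differential.

### 6.1 Tame Complexes

A group of chains is *small* if it lies in the span of a feasibly computable list of $N^{O(1)}$ chains. The sum and the tensor product of two small groups are small. So is the image of a small group under a feasible linear map.

**Definition 6.1.** A complex $C$ is *$n$-tame* if there is a feasible linear map $h$ of degree $1$ such that the chain map
$$p=1-\partial h-h\partial$$
has small image in degrees at most $n$. It is *tame* if it is $(d+1)$-tame. We use the same words for a simplicial set $Z$ when they apply to $C(Z)$.

The input $X$ is tame, with $h=0$. A feasible chain homotopy equivalence $f$ with inverse $g$ preserves $n$-tameness: replace $p$ by $fpg$.

**Lemma 6.2.** *Let $C$ be tame and $k\le d$. One can feasibly compute:*

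1. *a decomposition of $H_k(C)$ into $N^{O(1)}$ cyclic groups, with their orders and generating cycles;*
2. *the class of a given $k$-cycle in this decomposition;*
3. *a preimage under $\partial$ of a given $k$-boundary.*

*Proof.* We first note that integer linear algebra on $N^{O(1)}$ chains is feasible. If their total length is $\ell$, they form a matrix with $N^{O(1)}$ columns, at most $\ell$ rows, and entries of absolute value at most $\ell$. Keep a maximal independent set of rows, found by Gaussian elimination. This preserves the linear relations among the columns and leaves a matrix of $(N+\log\ell)^{O(1)}$ bits. By [11], we can find kernels and solutions with polynomially many bits in that size. They can then be written in unary feasibly.

Let $a_1,\dots,a_s\in C_k$ and $b_1,\dots,b_t\in C_{k+1}$ be lists whose spans contain $pC_k$ and $pC_{k+1}$. Compute at most $s$ generators $z_i$ of the group of cycles in the span of the $a_i$. Every cycle $z$ satisfies
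$$z=pz+\partial hz,$$
so solving $pz=\sum n_iz_i$ expresses its class in terms of the $[z_i]$.

If $z=\partial y$, then $pz=\partial py$ lies in the span of the $\partial b_j$. Conversely, a solution of $pz=\sum n_j\partial b_j$ gives $z=\partial(hz+\sum n_jb_j)$. This proves 3.

It also shows that the relations among the $[z_i]$ are the vectors $(n_i)$ for which $\sum n_i\,pz_i$ lies in the span of the $\partial b_j$. This lattice is a projection of the kernel of a matrix. Compute it and take its Smith normal form to obtain 1 and 2. ∎

**Lemma 6.3.** *Let $E=G\times_\tau B$ be a principal twisted product with feasible data, where $G$ is tame and has one vertex. Then $E$ is tame if and only if $B$ is tame.*

*Proof.* Replace $C(E)$ by $M=C(G)\otimes C(B)$ with the differential $\partial_\tau=\partial+\delta$. Let $j\le n\le d+1$, and suppose that $B$ is $j$-tame. Write $h_G,p_G,h_B,p_B$ for the maps of Definition 6.1. With the usual sign convention, put $h=1\otimes h_B+h_G\otimes p_B$. Then
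$$P:=1-\partial_\tau h-h\partial_\tau=p_G\otimes p_B+\nu,\qquad \nu=-\delta h-h\delta .$$
The map $h$ raises the $B$-degree by at most one, so $\nu$ strictly lowers it. The chain map $Q=P^{n+1}$ is homotopic to the identity through the feasible map $h(1+P+\dots+P^n)$.

Let $M_{n,j}$ be the part of $M$ of total degree at most $n$ and $B$-degree at most $j$. Expand $Q=(p_G\otimes p_B+\nu)^{n+1}$ on $M_{n,j}$. The term $\nu^{n+1}$ vanishes. Every other term factors through the small group $(p_G\otimes p_B)M_{n,j}$. Hence
$$Q(M_{n,j})\text{ is small.} \tag{2}$$
Taking $j=n=d+1$ shows that $E$ is tame if $B$ is.

Conversely, let $M$ be tame, with maps $h_M,p_M$. We show by induction on $n\le d+1$ that $B$ is $n$-tame, starting from the vacuous case $n=-1$. Use the construction above with $j=n-1$.

Put $\iota(b)=1\otimes b$, and let $\rho\colon M\to C(B)$ be the projection onto $G$-degree zero. Both $\delta$ and $h_G\otimes p_B$ raise the $G$-degree, and $\partial C_1(G)=0$. Therefore $\rho$ is a chain map and $\rho h=h_B\rho$. It follows that $\rho Q\iota=p_B^{n+1}$.

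Set $g=\rho h_MQ\iota$. From $\partial_\tau\iota=\iota\partial+\delta\iota$ we get
$$p_B^{n+1}-\partial g-g\partial=\rho\,p_MQ\iota+\rho\,h_MQ\,\delta\iota .$$
In degrees at most $n$, the first term on the right has small image because $p_M$ does. The second has small image by (2), since $\delta\iota$ lands in $M_{n,n-2}$. The left side is feasibly homotopic to the identity, so $B$ is $n$-tame. ∎

### 6.2 Eilenberg–MacLane Spaces and the Tower

**Lemma 6.4.** *Let $\pi=\bigoplus_{i=1}^r\mathbb Z/q_i$ be a feasibly computed sum of nontrivial cyclic groups, with $r\le N^{O(1)}$. Then $K(\pi,k)$ is tame for $1\le k\le d$.*

*Proof.* **The case $k=1$.** A cyclic group $\langle t\rangle$ of order $q$ has the standard free resolution with generators $e_0,e_1,\dots$ and
$$\partial e_{2j+1}=(t-1)e_{2j},\qquad \partial e_{2j+2}=(1+t+\dots+t^{q-1})e_{2j+1}.$$
It has a $\mathbb Z$-linear contraction, given for $0\le a<q$ by
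$$t^ae_{2j}\mapsto\frac{t^a-1}{t-1}\,e_{2j+1},\qquad t^ae_{2j+1}\mapsto\begin{cases}e_{2j+2}&\text{if }a=q-1,\\0&\text{otherwise.}\end{cases}$$
For the infinite cyclic group, keep only $e_0,e_1$, allow all $a\in\mathbb Z$, and send $t^ae_1$ to zero. These contractions $\gamma_i$ are feasible because $a$ is written in unary.

The tensor product $R$ of the $r$ resolutions is a free $\mathbb Z\pi$-resolution of $\mathbb Z$, with at most $r^n$ generators in degree $n\ge1$. It has the feasible contraction
$$\gamma=\sum_i\epsilon\otimes\dots\otimes\epsilon\otimes\gamma_i\otimes1\otimes\dots\otimes1,$$
where $\epsilon$ is the augmentation onto $\mathbb Ze_0$. The normalized bar resolution $R'$ of $\pi$ has the feasible contraction $\gamma'(a_0[a_1|\cdots|a_n])=[a_0|a_1|\cdots|a_n]$.

Define the usual equivariant comparison maps $f\colon R'\to R$ and $g\colon R\to R'$, and an equivariant homotopy $h$ on $R'$. In degree zero take $f=g=1$ and $h=0$. On free generators of positive degree put
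$$fx=\gamma f\partial x,\qquad ge=\gamma'g\partial e,\qquad hx=\gamma'(x-gfx-h\partial x).$$
These recursions have bounded depth, so the maps are feasible, and $1-\partial h-h\partial=gf$. Dividing out the action of $\pi$ turns $R'$ into $C(K(\pi,1))$. There, the image of $gf$ in degrees at most $d+1$ lies in the span of the $N^{O(1)}$ chains $ge$. So $K(\pi,1)$ is tame.

**From $k$ to $k+1$.** Regard $\Delta^n$ as the $0$th face of $\Delta^{n+1}$, and extend cochains by zero. This defines a feasible map $h$ on the simplices of $E(\pi,k)$ with $d_0h=1$, $d_{i+1}h=hd_i$ and $s_{i+1}h=hs_i$. Hence $\partial h+h\partial=1$ in positive degrees. Since $E(\pi,k)$ has one vertex, it is tame. Now apply Lemma 6.3 to $E(\pi,k)=K(\pi,k)\times_\tau K(\pi,k+1)$. ∎

*Proof of Lemma 4.1.* For $2\le k\le d$ we construct a feasible, tame, $(k-1)$-connected simplicial set $F_k$, with a feasible map to $X$ that induces isomorphisms on $\pi_j$ for $j\ge k$. Start with $F_2=X$.

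Given $F_k$, define a chain contraction below degree $k$ by induction on the degree. Fix a vertex $v_0$. For each vertex $v$, let $\eta v$ be a chain with boundary $v-v_0$. For a nondegenerate simplex $x$ with $0<\dim x<k$, let $\eta x$ be a chain whose boundary is the cycle $x-\eta\partial x$. These chains exist because $F_k$ is $(k-1)$-connected, and Lemma 6.2 finds them feasibly.

The same lemma computes $\pi=H_k(F_k)$ together with generating cycles. If $k=d$, we are done.

Otherwise, define a feasible cochain
$$\kappa\colon C_k(F_k)\to\pi,\qquad \kappa(x)=[x-\eta\partial x].$$
It sends each cycle to its class, so in particular it is a cocycle. The corresponding feasible map $F_k\to K(\pi,k)$ is an isomorphism on $H_k$, and hence on $\pi_k$. Pull back $E(\pi,k-1)\to K(\pi,k)$ along this map to obtain
$$F_{k+1}=K(\pi,k-1)\times_\tau F_k .$$

This simplicial set and its projection to $F_k$ are feasible, and it is tame by Lemmas 6.3 and 6.4. Since $E(\pi,k-1)$ is contractible, $F_{k+1}$ is the homotopy fibre of $F_k\to K(\pi,k)$. The long exact homotopy sequence shows that $F_{k+1}$ is $k$-connected and that the projection is an isomorphism on $\pi_j$ for $j>k$. The induction has $d-2$ steps, so feasibility is preserved throughout. ∎
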